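\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{The Universality of Higher-Derivative Supergravity in \texorpdfstring{AdS$_4$}{AdS4} Holography}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fixed point formulae for the action of higher-derivative supergravity in four dimensions are known for particular families of invariants. We prove such a formula for every local supersymmetric completion of minimal gauged supergravity, to all orders in the derivative expansion. No off-shell formulation is assumed, and both the supersymmetry transformations and the solutions may be corrected. Up to a theta term, the renormalised on-shell action is a sum over nuts and bolts in which the couplings enter through one function for each chirality. At $2k+2$ derivatives this function is a polynomial of degree at most $k$, so chiral superspace integrals exhaust the possible contributions. The result on fixed point contributions extends to theories with vector multiplets.
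\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The supersymmetric partition functions of three-dimensional $\cN=2$ field theories are insensitive to most features of the background geometry, and detect only a transversely holomorphic foliation \cite{CDFK}. This is an exact statement. For a theory with a holographic dual, it should therefore be visible in the gravitational action at each order in the derivative expansion, whichever couplings the microscopic theory happens to generate.

For two-derivative minimal gauged supergravity, the renormalised action of a supersymmetric solution is a sum over the nuts and bolts of a Killing vector \cite{BPS}, a fact later explained by equivariant localization \cite{BGS}. Benetti Genolini and Richmond \cite{BGR} extended the formula to the four-derivative action of \cite{BCHR}. Their argument uses special properties of that action: neither the Killing spinor equation nor the supersymmetric solutions are corrected. They left open what happens for more general corrections, which may modify the supersymmetry transformations.

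The best results since then rely on off-shell conformal supergravity. Hristov conjectured a nut formula for chiral superspace integrals (F-terms) built from vector, Weyl-squared and T-log multiplets \cite{Hristov}. Benetti Genolini, Gaar, Gauntlett and Sparks derived it, together with the contribution of bolts, and conjectured that the boundary terms cancel \cite{BGGS1,BGGS2}. Full superspace integrals (D-terms) have been shown not to contribute for asymptotically flat black holes \cite{dWKvZ,BBIM}, and the same was found for the eight-derivative action obtained by reduction from eleven dimensions \cite{BG}. In each case one starts from given invariants. This does not determine what an arbitrary supersymmetric effective action can contribute.

In this note we answer that question. We consider any local higher-derivative completion of minimal gauged supergravity, assuming only that it is supersymmetric order by order. We prove that, up to a theta term, the renormalised action of its supersymmetric solutions is given by the fixed point formula \eqref{eq:Main}. All the couplings enter through two functions $p_\pm$ of one variable, which are polynomials of bounded degree at each order. The bound is attained by F-terms, so no other invariant can produce a new structure. We also determine the general fixed point contribution in the presence of vector multiplets, although in that case we do not analyse the boundary terms.

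The main step is to show that, on the fixed locus, any supersymmetric Lagrangian reduces to an equivariant characteristic class. Festuccia and Zabzine conjectured a statement of this kind for the gravitational couplings of rigid $\cN=2$ gauge theories \cite{FZ}, and the Weyl-squared and T-log invariants were related to such classes in \cite{BGGS2}. We use several existing ideas. The equivariant structure of the BRST algebra of supergravity appears in \cite{AF,IR,dWMR}, equivariant forms were obtained from closed superforms in \cite{GKRT}, and the elimination of contractible pairs of jet variables follows Brandt \cite{Brandt}.

\section{Higher-derivative supergravity theory}
\label{sec:Theory}

Minimal gauged supergravity \cite{FD,FVP} contains a vierbein $e^a$, a gauge field $A$ and two gravitini $\psi^i_\mu$, $i=1,2$, of opposite charge. We work in Euclidean signature with complexified fields. The bosonic action and the Killing spinor equation are
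\begin{align}
S_{2\partial} &= -\frac{1}{16\pi G_4}\int_Y \big[R+6L^{-2}-F_{\mu\nu}F^{\mu\nu}\big]\vol_g\,,\\
0 &= \nabla_\mu\epsilon+\tfrac{1}{2L}\Gamma_\mu\epsilon+\tfrac{\ii}{4}F_{\nu\rho}\Gamma^{\nu\rho}\Gamma_\mu\epsilon\,.
\label{eq:KSE}
\end{align}
Here $\nabla$ contains the Levi-Civita connection $\omega$ and the gauge connection, under which $\epsilon$ has charge $L^{-1}$. We write $\cA=(\omega,A)$, with values in $\fk=\mathfrak{su}(2)_+\oplus\mathfrak{su}(2)_-\oplus\mathfrak{u}(1)$. From now on $\epsilon$ denotes the pair of supersymmetry parameters $\epsilon^i$.

An expression is \emph{covariant} if it is a polynomial in the one-forms $e^a$ and in the frame components of the Riemann tensor, $F$, $\psi$, $\epsilon$ and their covariant derivatives. It is \emph{invariant} if it is also a singlet of $\fk$.

By a \emph{completion} we mean a Lagrangian four-form and supersymmetry transformations given by formal power series
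\beq
\Phi_4=\sum_{k\geq0}\kappa^k\,\Phi_4^{(k)}\,,\qquad
\delta_\epsilon=\sum_{k\geq0}\kappa^k\,\delta^{(k)}_\epsilon\,,
\eeq
whose leading terms are those of the two-derivative theory, and which have the following two properties.

(i) Each $\Phi_4^{(k)}$ is invariant, each $\delta_\epsilon^{(k)}$ is covariant, and they contain at most $2k$ more derivatives than the leading terms. Precisely, we assign the dimensions
\beq
\label{eq:Dims}
\begin{gathered}
{}[\nabla_a]=[F_{ab}]=[L^{-1}]=1\,,\qquad [e^a]=-1\,,\\
[\psi_a]=-[\epsilon]=\tfrac12\,,\qquad [\kappa]=-2\,.
\end{gathered}
\eeq
Then $G_4\Phi_4$ has dimension $-2$, $\delta_\epsilon$ has dimension zero, and only non-negative powers of $L^{-1}$ occur.

(ii) The variation $\delta_\epsilon\Phi_4$ is a total derivative. Together with diffeomorphisms and $\fk$ gauge transformations, the $\delta_\epsilon$ form a gauge algebra that closes on shell. Its structure functions may depend on $\kappa$.

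It is convenient to express (ii) in BRST form. Take $\epsilon$ to be commuting, and let $Q$ be the odd derivation that acts as $\delta_\epsilon$ on the fields and through the structure functions on $\epsilon$ itself. Closure and the Jacobi identity state that, on shell,
\beq
\label{eq:Algebra}
Q^2=\cL_\xi+\delta_\Lambda\,,\qquad Q\xi=0\,,\qquad Q\Lambda=0\,.
\eeq
The vector $\xi$ and the $\fk$-valued parameter $\Lambda$ are quadratic in $\epsilon$, and $\xi$ and $\Lambda-\iota_\xi\cA$ are covariant. On tensor-valued forms we define
\beq
D=Q+\nabla-\iota_\xi\,.
\eeq
Equation \eqref{eq:Algebra} gives $(Q+\rd-\iota_\xi)^2=\delta_\Lambda$. With $\delta_\Lambda\cA=-\rd\Lambda-[\cA,\Lambda]$, it follows that
\beq
\label{eq:Omega}
\begin{gathered}
D^2=\Omega\,\cdot\ ,\qquad D\Omega=0\,,\\
\Omega=\rd\cA+\cA\wedge\cA+Q\cA+\Lambda-\iota_\xi\cA\,,
\end{gathered}
\eeq
where the dot is the action of $\fk$. We denote the components of $\Omega$ by $\Omega_+,\Omega_-,\Omega_A$. The \emph{total degree} of an expression is its form degree plus its degree in $\epsilon$. Thus $D$ has total degree one and $\Omega$ has total degree two. All identities below are understood on shell.

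\smallskip

The Lagrangian extends to an invariant of total degree four,
\beq
\label{eq:Descent}
\Phi=\Phi_4+\Phi_3+\dots+\Phi_0\,,\qquad D\Phi=0\,,
\eeq
where the subscript is the form degree. To construct it we use the algebraic Poincar\'e lemma \cite{Wald}: an invariant closed form of degree less than four, and of positive degree in $\epsilon$, is $\rd$ of an invariant form (see Appendix~\ref{app:A}). Integrating by parts in (ii) gives an invariant $\Phi_3$ with $Q\Phi_4+\rd\Phi_3=0$. Suppose that $D(\Phi_4+\dots+\Phi_j)$ has no component of form degree above $j$, where $j\leq3$. Since $D^2$ vanishes on invariants, its $j$-form component is closed. It can then be cancelled by $\rd\Phi_{j-1}$, and for $j=0$ it vanishes. This proves \eqref{eq:Descent}.

We also need to know which covariant quantities are independent on shell. Let $\chi$ stand for the totally symmetrised derivatives $\nabla_{(a_1}\cdots\nabla_{a_n}\psi_{b)}$, $n\geq0$. Let $T$ stand for the \emph{curvatures}
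\beq
\label{eq:T}
\begin{gathered}
\nabla^nF_{\alpha\beta}\,,\qquad \nabla^n\Psi^i_{\alpha\beta\gamma}\,,\qquad \nabla^nW_{\alpha\beta\gamma\delta}\,,\\
\nabla^n\tilde F_{\dot\alpha\dot\beta}\,,\qquad \nabla^n\tilde\Psi^i_{\dot\alpha\dot\beta\dot\gamma}\,,\qquad \nabla^n\tilde W_{\dot\alpha\dot\beta\dot\gamma\dot\delta}\,,
\end{gathered}
\eeq
symmetrised over all undotted and over all dotted indices. Here $\Psi$ is the gravitino field strength and $W$ is the Weyl tensor. We show in Appendix~\ref{app:A} that in any completion the on-shell covariant expressions are freely generated by $e^a$, $\epsilon$, $T$, $\chi$ and $D\chi$.

The ideal generated by $\chi$ and $D\chi$ is preserved by $D$, because $D^2\chi=\Omega\cdot\chi$. We denote the quotient by $\cB$. It consists of power series in $\kappa$ whose coefficients are polynomials in $e^a$, $\epsilon$ and $T$, and \eqref{eq:Omega} and \eqref{eq:Descent} continue to hold in it.

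\section{Supersymmetric solutions}
\label{sec:Solutions}

A supersymmetric solution is a power series in $\kappa$ of bosonic fields and spinors $\epsilon^i$ on an oriented four-manifold $Y$, solving the corrected equations of motion and $Q\psi=0$. We take its leading term to be a real supersymmetric solution of the two-derivative theory, as in \cite{BPS,BGR}. By \eqref{eq:Algebra}, $\xi$ is a Killing vector that preserves the whole configuration up to gauge transformations. We regard $\xi$ as part of the data defining the solution, and hold it independent of $\kappa$. The fields themselves are allowed to be corrected.

Write $\ev{X}$ for the value of $X$ on the solution. All $Q$-variations vanish there, as do $\chi$ and $D\chi$. Evaluation is therefore defined on $\cB$, and
\beq
\ev{DX}=(\nabla-\iota_\xi)\ev{X}\,.
\eeq
In particular $\ev{\Phi}$ is an equivariantly closed form whose top component is the Lagrangian, and $\ev{\Omega}$ is the equivariant curvature of $\cA$.

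Each connected component $Z$ of the zero set of $\xi$ is a point (a nut) or a surface (a bolt) \cite{GH}. At leading order in $\kappa$ the spinor is nowhere zero, and it is chiral on $Z$ \cite{BPS}. We treat the case in which the undotted part $\epsilon_+$ survives, the other being identical. Viewed as a $2\times2$ matrix $\epsilon^\alpha_i$, it has a determinant $s\propto|\epsilon_+|^2$ that does not vanish on $Z$. We now compute the restriction of $\ev{\Phi}$ to $Z$, working first in $\cB$ and evaluating only at the end.

\smallskip

Adjoin $s^{-1}$ to $\cB$, and contract every undotted index of $e$ and $T$ with $\epsilon^\alpha_i$. This is an invertible change of generators, after which $\mathfrak{su}(2)_+$ acts only on $\epsilon_+$. The singlets of $\mathfrak{su}(2)_+$ therefore form an algebra $\cC$ that is freely generated by $s^{\pm1}$, $\epsilon_-$ and the contracted $e$ and $T$, for which we keep the same names. This algebra contains $\Phi$ and is preserved by $D$. On $\cC$, only $\Omega_-$ and $\Omega_A$ contribute to $D^2$.

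Let $J$ be the ideal generated by $\kappa$, $e$ and $\epsilon_-$. In $\cB$ we have
\beq
\label{eq:De}
De^a=-\xi^a+O(\kappa)\,,\qquad \xi_{\alpha\dot\alpha}\propto\varepsilon_{ij}\epsilon^i_\alpha\epsilon^j_{\dot\alpha}+O(\kappa)\,.
\eeq
As $\epsilon_+$ is invertible, $J$ is also generated by $\kappa$, $e$ and $De$. Hence $DJ\subset J$.

Modulo $J$, the operator $D$ is the two-derivative supersymmetry transformation with a chiral parameter. We show in Appendix~\ref{app:B} that it pairs up all the curvatures except $\tilde F_{\dot\alpha\dot\beta}$. That is, the others split into two sets $u$ and $v$, each spanning a representation of $\mathfrak{su}(2)_-\oplus\mathfrak{u}(1)$, such that
\beq
\label{eq:Pairing}
Du=v+\cdots,\quad \Omega_A=c\,s\,,\quad \Omega_-=c'\,s\tilde F \pmod J\,.
\eeq
Here $c,c'$ are non-zero constants, and the dots are polynomials in curvatures of lower dimension than $v$, with coefficients that may involve $s^{\pm1}$.

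Consider the substitution
\beq
\label{eq:Substitution}
(s,\tilde F,u,v,e,\epsilon_-)\ \longmapsto\ (\Omega_A,\Omega_-,u,Du,e,De)\,.
\eeq
By \eqref{eq:Pairing} and induction on the dimension, it is invertible modulo $J$. By \eqref{eq:De} it is triangular and invertible on $J/J^2$. It is thus invertible on $\cC/J^n$ for every $n$. In the algebra $\hat\cC=\varprojlim\cC/J^n$ of formal series in $\kappa,e,\epsilon_-$, we may therefore use the right-hand side of \eqref{eq:Substitution} as free generators.

In these variables the form of $D$ no longer depends on the couplings. If $q$ denotes any of $e$ and $u$, then $D$ acts by
\beq
q\mapsto Dq\,,\qquad Dq\mapsto\Omega\cdot q\,,\qquad \Omega_A,\Omega_-\mapsto0\,.
\eeq
Define an odd derivation $H$ by $H(Dq)=q$ and $Hq=H\Omega_A=H\Omega_-=0$. Since $H(\Omega\cdot q)=0$, we find
\beq
DH+HD=\mathsf{N}\,,
\eeq
where $\mathsf{N}$ counts the factors of $q$ and $Dq$. Both $H$ and $\mathsf N$ preserve the powers of $J$ and commute with $\mathfrak{su}(2)_-\oplus\mathfrak{u}(1)$. Let $P$ be the part of $\Phi$ with $\mathsf{N}=0$, which is a function of $\Omega_A$ and $\Omega_-$ alone. Then $D\Phi=0$ gives
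\beq
\label{eq:Exact}
\Phi=P(\Omega_A,\Omega_-)+D\big[H\,\mathsf{N}^{-1}(\Phi-P)\big]\,.
\eeq

The function $P$ is an invariant of total degree four, polynomial in $\Omega_-$ at each order in $\kappa$. It is therefore a sum of terms
\beq
\label{eq:Monomials}
\kappa^kL^{-r}\,\Omega_A^{2-2m}\,({\rm tr}\,\Omega_-^2)^m\,.
\eeq
Every step above respects \eqref{eq:Dims} and involves only non-negative powers of $L^{-1}$. As $[\Omega_A]=-1$ and $[\Omega_-]=0$, matching dimensions gives $-2k+r+2m-2=-2$ with $r\geq0$. Hence
\beq
\label{eq:Bound}
0\leq m\leq k\,.
\eeq

\smallskip

We can now evaluate \eqref{eq:Exact} on the solution and pull it back to $Z$. There $s$ is invertible and $\xi=0$, so $e$ and $De$ become forms of positive degree or vanish. Since $\dim Z\leq2$, elements of $J^n$ evaluate to $O(\kappa^{n-2})$, and evaluation extends to $\hat\cC$. Thus $\ev{\Phi}$ and $\ev{P}$ differ on $Z$ by an exact form.

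It remains to identify $\ev{P}$. Let $x_1,x_2$ be the equivariant Chern roots of $TY|_Z$. At a nut they are proportional to the weights $b_1,b_2$ of $\xi$. At a bolt $\Sigma$,
\beq
\label{eq:BoltRoots}
x_1=b+c_1(N\Sigma)\,,\qquad x_2=c_1(T\Sigma)\,,
\eeq
with $b$ a non-zero constant. We label chiralities as in \cite{BGR}, so that the spinor bundle of chirality $\pm$ has roots $\frac12(x_1\mp x_2)$ and $-\frac12(x_1\mp x_2)$.

On a component of chirality $\pm$, the trace in \eqref{eq:Monomials} is taken in the opposite chirality, and is a constant times $(x_1\pm x_2)^2$. The charged spinor bundle of chirality $\pm$ splits on $Z$ into two line bundles, which have different weights when $Z$ is a bolt. The spinor $\epsilon^1$ is invariant and nowhere zero, so it lies in a summand of weight zero and trivialises it. It follows that $\ev{\Omega_A}^2$ is cohomologous to a fixed multiple of $(x_1\mp x_2)^2$. This class is invertible because $s\neq0$. Absorbing the constants, we conclude that in the cohomology of $Z$
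\beq
\label{eq:Block}
\ev{\Phi}\big|_{Z_\pm}=\mp\frac{(x_1\mp x_2)^2}{4}\;p_\pm\!\left(\frac{(x_1\pm x_2)^2}{(x_1\mp x_2)^2}\right).
\eeq
The series $p_\pm(w)$ were defined in $\cB$, so they depend on the completion but not on the solution. By \eqref{eq:Bound}, their coefficient of $\kappa^k$ is a polynomial in $w$ of degree at most $k$.

\section{On-shell action}
\label{sec:Action}

We now take the solution to be asymptotically locally anti-de Sitter. This means that $Y$ is the interior of a compact manifold with boundary $\{y=0\}$, near which
\beq
\label{eq:FG}
\rd s^2=\frac{\ell^2}{y^2}\big[\rd y^2+h(y)\big]\,,\qquad \ell=L+O(\kappa)\,.
\eeq
At each order in $\kappa$, we require $h$, $A$, $\xi$ and $y^{1/2}\epsilon$ to be smooth up to the boundary, with $\xi$ nowhere zero there. Let $Y_\delta$ be the region $y\geq\delta$. The renormalised action $I$ is the $\delta$-independent term in the small $\delta$ expansion of $\int_{Y_\delta}\ev{\Phi_4}$. We check below that this is the usual prescription for the actions of \cite{BGR}.

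For any $D$-closed invariant $M$ of total degree four, the Berline--Vergne--Atiyah--Bott formula \cite{BVAB} reads
\beq
\label{eq:BVAB}
\int_{Y_\delta}\!\ev{M_4}=\sum_Z\int_Z\frac{\ev{M}}{e_\xi(NZ)}-\int_{\partial Y_\delta}\!\eta\wedge\ev{M_2+M_0\,\rd\eta}\,.
\eeq
Here $\eta=\xi^\flat/|\xi|^2$ is smooth up to the boundary, and the equivariant Euler class $e_\xi(NZ)$ is $x_1x_2$ at a nut and $x_1$ at a bolt. We say that $M$ \emph{localizes} if the $\delta$-independent term on the left equals the sum over $Z$.

Let $\fm\subset\cB$ be the ideal generated by the curvatures. Every completion has two $D$-closed invariants of total degree four: $\Omega_A^2$, and the Euler form $\cE$ built from the Lorentz part of $\Omega$. In Appendix~\ref{app:C} we prove that, up to exact terms, they account for all terms at most linear in the curvatures:
\beq
\label{eq:Decomposition}
\Phi=a\,\cE+\theta\,\Omega_A^2+DX+M\,,\qquad M\in\fm^2\,.
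\eeq
Here $a$ and $\theta$ are constant series in $\kappa$, and $X$ is an invariant at most linear in $T$. We show that $M$, $DX$ and $\cE$ all localize.

The first follows from the fall-off of the fields. Both $F$ and the Weyl tensor have norm $O(y^2)$, since they are conformally invariant and smooth up to the boundary. Covariant derivatives in an orthonormal frame preserve this rate. So $\ev{T}=O(y^2)$, whereas $\epsilon=O(y^{-1/2})$ and $e^a=O(y^{-1})$. The components $\ev{M_2}\sim\epsilon^2e^2T^2$ and $\ev{M_0}\sim\epsilon^4T^2$ are then $O(y)$ and $O(y^2)$, and the boundary integral in \eqref{eq:BVAB} tends to zero.

For the second, notice from \eqref{eq:T} that each curvature has spins $(j_+,j_-)$ with
\beq
\label{eq:Spins}
|j_+-j_-|\geq1\,.
\eeq
In particular none is a vector, so $X$ has no three-form component. Hence $\ev{DX}$ has no four-form component. Being exact, it does not contribute on $Z$ either.

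For the third, \eqref{eq:Spins} implies that the on-shell Ricci tensor has no term linear in $T$. So ${\rm Ric}+3\ell^{-2}g$ has norm $O(y^4)$, and the Fefferman--Graham equations give
\beq
\label{eq:hExpansion}
h=h_0+y^2h_2+y^3h_3+O(y^4)\,,\qquad {\rm tr}_{h_0}h_3=0\,.
\eeq
The boundary term in the Chern--Gauss--Bonnet theorem is a combination of the integrals over $\partial Y_\delta$ of $\det K^i{}_j$ and $K^{ij}G_{ij}$, where $K_{ij}$ is the extrinsic curvature and $G_{ij}$ is the induced Einstein tensor. By \eqref{eq:hExpansion}, the finite part of the first is proportional to ${\rm tr}_{h_0}h_3$, and the second has no finite part. The renormalised integral of $\ev{\cE_4}$ is therefore the Euler characteristic of $Y$. This equals the sum of the Euler characteristics of the $Z$ \cite{GH}, which is the fixed point sum because $\ev{\cE}|_Z=x_1x_2$.

The same expansion shows that the Gibbons--Hawking--York term and the standard counterterms have no finite part. Thus $I$ agrees with the renormalised action of \cite{BGR}.

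\smallskip

We have shown that $\Phi-\theta\,\Omega_A^2$ localizes. Its top form is the Lagrangian minus $\theta F\wedge F$, and the subtraction changes only the constant terms of $p_\pm$, which we redefine accordingly. To evaluate \eqref{eq:Block} on a bolt we use \eqref{eq:BoltRoots} and expand to first order in $x_2$:
\beq
\frac{\ev{\Phi}}{x_1}\bigg|_{\Sigma_\pm}=\mp\frac{p_\pm(1)}{4}\,x_1+\Big(\frac{p_\pm(1)}{2}-p_\pm'(1)\Big)x_2\,.
\eeq
This proves our main result. \emph{For any completion there exist a constant $\theta$ and two series $p_\pm(w)$, whose coefficients of $\kappa^k$ are polynomials of degree at most $k$, such that every asymptotically locally anti-de Sitter supersymmetric solution has}
\begin{widetext}
\beq
\label{eq:Main}
\begin{split}
I-\theta\int_YF\wedge F={}&\sum_{{\rm nuts}_\pm}\mp\frac{(b_1\mp b_2)^2}{4b_1b_2}\;p_\pm\!\left(\frac{(b_1\pm b_2)^2}{(b_1\mp b_2)^2}\right)\\
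&+\sum_{{\rm bolts}\ \Sigma_\pm}\int_{\Sigma_\pm}\left[\Big(\frac{p_\pm(1)}{2}-p'_\pm(1)\Big)c_1(T\Sigma_\pm)\mp\frac{p_\pm(1)}{4}\,c_1(N\Sigma_\pm)\right].
\end{split}
\eeq
\end{widetext}

If the completion preserves parity, then $\theta=0$ and $p_+=p_-$. Indeed, parity reverses the sign of $\Phi_4$ and $\cE$ but not of $\Omega_A^2$, so we may project \eqref{eq:Decomposition} onto its odd part. It also exchanges the two chiralities in \eqref{eq:Block}.

The formula of \cite{BGR}, with four-derivative couplings $\alpha_1,\alpha_2$, is the special case
\beq
p_\pm(w)=\frac{\pi L^2}{2G_4}+32\pi^2(\alpha_2-\alpha_1w)\,,
\eeq
for both nuts and bolts. We now see that no other four-derivative theory can give a more general $p_\pm$. At six derivatives there is exactly one new structure for each chirality, $w^2$. Its bolt contribution is $\int_\Sigma[-\frac32c_1(T\Sigma)\mp\frac14c_1(N\Sigma)]$.

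The bound on the degree is optimal. According to Eq.~(11) of \cite{BGGS1}, the F-term containing the $m$th power of the Weyl-squared multiplet, which has $2m+2$ derivatives, contributes a non-zero multiple of $w^m$ to one of $p_\pm$ at first order in its coupling. The fixed point contributions of any completion can therefore be matched, order by order, by those of F-terms.

\section{Vector multiplets}
\label{sec:Vectors}

The analysis of the fixed locus extends to gauged supergravity with $n$ abelian vector multiplets and Fayet--Iliopoulos gauging \cite{FVP}. Let $z^r$ be special coordinates, with $X^I(z)=(1,z^r)$, and let $\tilde z^r$ be their independent Euclidean conjugates. We assume that $(z,\tilde z)$ takes values in a product of two convex domains. On this product, all couplings are taken to be holomorphic, the kinetic matrices invertible, and $e^{\mathcal{K}/2}$ non-zero, where $\mathcal K$ is the K\"ahler potential.

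Completions are defined as before, with coefficients that depend on the scalars, to which we assign dimension zero. For the solutions, we assume at leading order that the metric and $\xi$ are real, and that on each fixed component one of $\det\epsilon_\pm$ is nowhere zero.

Section~\ref{sec:Theory} applies with $n+1$ gauge curvatures $\Omega^I$ in place of $\Omega_A$. There are additional generators: the scalars, the gaugini, the matter field strengths and their symmetrised derivatives. The argument of Section~\ref{sec:Solutions} changes in three places.

First, all the new generators pair up, except for the undifferentiated $z^r$ (see Appendix~\ref{app:B}). The supersymmetry algebra gives
\beq
\Omega^I=c\,s\,e^{\mathcal{K}/2}X^I(z)\pmod J\,,
\eeq
so in \eqref{eq:Substitution} we can trade $(s,z^r)$ for $\Omega^I$. Functions of $z^r$ are rewritten in terms of $\Omega^r/\Omega^0$ by Taylor expansion in $J$.

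Second, $Q\epsilon$ and $\Omega_-$ now contain gaugini. In \eqref{eq:Pairing} these add only products of generators of lower dimension, and in the contracted $De$ they add terms proportional to $e$. The substitution remains triangular.

Third, the $u$ now include $\tilde z^r-\tilde z^r_*$, for a fixed point $\tilde z_*$ of the domain, and the dependence on these is not polynomial. On expressions with no $\mathsf N=0$ part we use $\mathsf N^{-1}=\int_0^1t^{\mathsf N-1}\rd t$, which is defined because the domain is convex.

So \eqref{eq:Exact} holds with $P=P(\Omega^I,\Omega_-)$. Counting degrees and dimensions as before, we find in the cohomology of $Z$
\beq
\label{eq:MatterBlock}
\ev{\Phi}\big|_{Z_\pm}=\sum_{m\geq0}\cF^\pm_m(c^I)\,(x_1\pm x_2)^{2m}\,.
\eeq
Here $c^I=\ev{\Omega^I}/2\pi$ are the equivariant Chern classes of the gauge bundles. The functions $\cF^\pm_m$ are holomorphic, homogeneous of degree $2-2m$, of order $\kappa^m$, and independent of the solution.

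Inserting \eqref{eq:MatterBlock} in \eqref{eq:BVAB} gives the nut and bolt contributions of an arbitrary completion. They have the form found in \cite{Hristov,BGGS1} for a prepotential depending on the vector multiplets and the Weyl-squared multiplet. The scalars decay more slowly than the curvatures \eqref{eq:T}, so our treatment of the boundary integral does not apply here, and we make no claim about it.

\section{Supersymmetry at the boundary}
\label{sec:Boundary}

We return to the minimal theory. The right-hand side of \eqref{eq:Main} depends only on the action of $\xi$ on $Y$ and on the chiralities of its fixed components. It is therefore constant along any smooth family of supersymmetric solutions with fixed $\xi$. In particular, it is unchanged by the deformations of the boundary data considered in \cite{BCMS,BGR}, which preserve the transversely holomorphic foliation, whenever the filling deforms smoothly with them. The invariance predicted by field theory thus holds to all orders in every completion, once the theta term is removed.

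The formula also relates different boundaries. Assume parity for simplicity and write $p=p_\pm$. A filling of the squashed sphere with a single nut, of negative chirality and with $b_1/b_2=\mathsf b^2$, has action
\beq
\label{eq:Sphere}
I(\mathsf b)=\frac{(\mathsf b+\mathsf b^{-1})^2}{4}\;p\!\left(\frac{(\mathsf b-\mathsf b^{-1})^2}{(\mathsf b+\mathsf b^{-1})^2}\right).
\eeq
This function determines $p$, and hence the action of every other supersymmetric solution. For instance, expand it at large $\mathsf b$ as $f_2\,\mathsf b^2+f_0+O(\mathsf b^{-2})$, order by order in $\kappa$. Then $f_2=\frac14p(1)$ and $f_0=\frac12p(1)-p'(1)$. A bolt $\Sigma_\pm$ of genus $\mathsf g$ and self-intersection $d$ therefore contributes
\beq
(2-2\mathsf g)f_0\mp d\,f_2\,,
\eeq
and $d=0$ gives the saddle for the topologically twisted index. For F-terms such relations follow from \cite{Hristov,BGGS1}. Our result shows that no local coupling can violate them. Conversely, a term in the squashed sphere free energy that is not of the form \eqref{eq:Sphere} with polynomial $p$ cannot arise at any finite order of a local completion.

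These statements concern the classical action as a power series in $\kappa$. We have not addressed the existence of corrected solutions with a given topology, nor the non-local effects of loops of massless fields.

\appendix

\section{Equations of motion}
\label{app:A}

We first find the on-shell generators at $\kappa=0$. Commutators of covariant derivatives produce terms of lower order, so only symmetrised derivatives need be considered. The derivatives of the gravitino split into the $\chi$ and the derivatives of its field strength. The linearised Einstein, Maxwell and Rarita--Schwinger equations, together with the Bianchi identities, eliminate all components of the derivatives of the field strengths except the totally symmetric spinors \eqref{eq:T} \cite{PR}. The non-linear and $L^{-1}$ terms in these equations are polynomials in generators of lower dimension.

By induction on the dimension, the off-shell covariant expressions are freely generated by $e^a$, $\chi$, $T$, the symmetrised derivatives of $\epsilon$, and a subset $E_\sigma$ of the components of the field equations and their derivatives. The remaining components are combinations of the $E_\sigma$ by the Noether identities. This is the standard regularity property of the theory \cite{BBH,Brandt}.

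In a completion, the corrected $E_\sigma$ differ from these at order $\kappa$, so they can be used as generators instead. The corrected action has Noether identities for the same set of gauge symmetries. They express each remaining component as a combination of the $E_\sigma$, plus $\kappa$ times a combination of all the components. Iterating, we see that the $E_\sigma$ generate all the equations to every order in $\kappa$. Going on shell therefore removes the $E_\sigma$ and imposes no other relation.

At $\kappa=0$, $D\chi$ is a non-zero multiple of $\nabla_{(a_1}\cdots\nabla_{a_n}\nabla_{b)}\epsilon$ plus terms with fewer derivatives of $\epsilon$. The derivatives of $\epsilon$ can thus be traded for the $D\chi$, which gives the generators used in Section~\ref{sec:Theory}.

The same description justifies the on-shell use of the algebraic Poincar\'e lemma. The derivatives of $\epsilon$ are unconstrained. The part of $\rd$ that raises their total number is the horizontal differential for a free field, which has no cohomology in form degree below four at positive degree in $\epsilon$ \cite{Wald,BBH}. The rest of $\rd$ does not raise this number. Descending induction then gives a primitive, order by order in $\kappa$. Since $\fk$ is reductive, we can project the primitive onto its invariant part.

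\section{Chiral supersymmetry transformations}
\label{app:B}

Modulo $J$ we have $\kappa=0$, $e=0$ and $\epsilon_-=0$. Moreover $D\epsilon_+=0$, because in the two-derivative theory $Q\epsilon$ is proportional to $\psi$, while $\nabla\epsilon$ is proportional to $e$. Up to polynomials in curvatures of lower dimension, $D$ acts on \eqref{eq:T} as in the free theory. Omitting non-zero numerical factors,
\beq
\label{eq:Linear}
\begin{aligned}
\delta F_{\alpha\beta}&=\epsilon^\gamma_i\Psi^i_{\alpha\beta\gamma}\,,&
\delta\tilde W_{\dot\alpha\dot\beta\dot\gamma\dot\delta}&=\epsilon_i^\alpha\nabla_{\alpha\dot\alpha}\tilde\Psi^i_{\dot\beta\dot\gamma\dot\delta}\,,\\
\delta\Psi^i_{\alpha\beta\gamma}&=\epsilon^{\delta i}W_{\alpha\beta\gamma\delta}\,,&
\delta\tilde\Psi^i_{\dot\alpha\dot\beta\dot\gamma}&=\epsilon^{\alpha i}\nabla_{\alpha\dot\alpha}\tilde F_{\dot\beta\dot\gamma}\,,\\
\delta W_{\alpha\beta\gamma\delta}&=0\,,&
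\delta\tilde F_{\dot\alpha\dot\beta}&=0\,,
\end{aligned}
\eeq
and likewise for the derivatives.

After contraction with $\epsilon^\alpha_i$, every undotted index becomes an index of type $i$, and the dotted indices are spectators. Let $U_n$ be the space of symmetric tensors with $n$ indices of type $i$, with $U_n=0$ for $n<0$. The triples $(\nabla^nF,\nabla^n\Psi,\nabla^nW)$ and $(\nabla^{n-2}\tilde W,\nabla^{n-1}\tilde\Psi,\nabla^n\tilde F)$ form the sequences
\beq
\label{eq:Sequences}
\begin{gathered}
0\to U_{n+2}\to U_{n+3}\otimes U_1\to U_{n+4}\to0\,,\\
0\to U_{n-2}\to U_{n-1}\otimes U_1\to U_n\to0\,.
\end{gathered}
\eeq
By \eqref{eq:Linear}, in each line the first term varies into the trace of the middle term, and the symmetric part of the middle term varies into the last.

Since $U_{j}\otimes U_1=U_{j-1}\oplus U_{j+1}$ for $j\geq0$, the first sequence is exact for $n\geq0$ and the second for $n\geq1$. We take the $u$ to be the first terms and the symmetric parts of the middle terms, and the $v$ to be their variations. The only generator left over is $\tilde F$, at $n=0$ in the second line. This proves the first relation in \eqref{eq:Pairing}.

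The other two relations are read off from the two-derivative supersymmetry algebra \cite{FD,FVP}. For $\epsilon_-=0$, it contains a gauge transformation with parameter proportional to $\varepsilon_{ij}\epsilon^{\alpha i}\epsilon^j_\alpha\propto s$. It also contains a Lorentz rotation whose dotted part is proportional to $s\tilde F_{\dot\alpha\dot\beta}$, as one can confirm by computing $\rd\xi^\flat$ from \eqref{eq:KSE}. The other terms in $\Omega$ contain $e$ and lie in $J$.

With vector multiplets, the leading terms are those of the ungauged theory linearised about constant scalars. This consists of a free gravity multiplet and $n$ free vector multiplets. Denote the gaugini by $\lambda,\tilde\lambda$ and the matter field strengths by $G,\tilde G$. The triples $(\tilde z,\lambda,G)$ and $(\tilde G,\tilde\lambda,z)$ transform as the two columns of \eqref{eq:Linear}, with two spinor indices removed from every field. The first sequence in \eqref{eq:Sequences} has its labels lowered by two, and the second is unchanged. The only new generators left over are the $z^r$.

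\section{Terms of low order in the curvatures}
\label{app:C}

Here we prove \eqref{eq:Decomposition}. A term in $DT$ that contains no curvature would be linear in $e$ or $\epsilon$ with constant coefficients, which is excluded by \eqref{eq:Spins}. So $D$ preserves $\fm$ and $\fm^2$.

It is enough to show that, at $\kappa=0$, every closed invariant of total degree four in $\cB/\fm^2$ is a combination of $\cE$, $\Omega_A^2$ and an exact term. Indeed, each of these three extends to a closed invariant of the completion. After subtracting the extensions, the remainder is divisible by $\kappa$, and we can iterate.

Set $\kappa=0$, and let $\fg=\mathfrak{osp}(2|4)$ be the superalgebra of the vacuum. The variables $e^a$ and $\epsilon$ are dual to its translations and supercharges. The invariants in $\cB/\fm$ form the Chevalley--Eilenberg complex of $\fg$ relative to $\fk$. Those in $\fm/\fm^2$ form the same complex with coefficients in the span $V$ of the curvatures, on which $\fg$ acts by the linearised transformations.

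We use Wigner's lemma \cite{BW}: relative cohomology vanishes if the quadratic Casimir is invertible on the coefficient module. Its proof is the Whitehead homotopy, whose graded commutator with the differential is the Casimir. This requires only a non-degenerate invariant bilinear form, so it applies to $\fg$ as well as to $\mathfrak{so}(5)$.

The module $V$ is generated by $F_{\alpha\beta}$ and $\tilde F_{\dot\alpha\dot\beta}$. Their $\fk$-types each occur only once, so the Casimir acts on each of them by a number. To find these numbers, evaluate the curvatures on the normalisable linearised solutions, which form the massless graviton multiplet. Its lowest state is a neutral graviphoton mode with energy $\Delta=2$ and spin $j=1$, on which neither $F_{\alpha\beta}$ nor $\tilde F_{\dot\alpha\dot\beta}$ vanishes identically. The Casimir of a neutral multiplet is $\Delta(\Delta-1)+j(j+1)$ \cite{BEMP}, which here equals $4$. Hence $\fm/\fm^2$ has no invariant cohomology, and it remains to consider $\cB/\fm$.

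In $\cB/\fm$ we split $D=D_0+D_1$. Here $D_0$ acts on $\epsilon$ as dictated by \eqref{eq:KSE} with $F=0$, and $D_1e^a=-\xi^a$ raises the degree in $\epsilon$ by two. The operator $D_0$ is the differential of $\mathfrak{so}(5)$ relative to $\mathfrak{so}(4)$, with coefficients in the neutral polynomials in $\epsilon$. By Wigner's lemma, only $\mathfrak{so}(5)$ singlets contribute to its cohomology. These are the powers of the symplectic product of $\epsilon^1$ and $\epsilon^2$, which is proportional to $\Omega_A$ modulo $\fm$. The cohomology of $D_0$ is therefore spanned by the powers of $\Omega_A$, multiplied by $1$ or by the volume form.

A neutral element of total degree four has components of type $e^4$, $e^2\epsilon^2$ and $\epsilon^4$. If it is closed, we first remove the $e^4$ component with a multiple of $\cE$, whose top form is non-zero on the vacuum. The $e^2\epsilon^2$ component is then $D_0$-closed, hence $D_0$-exact, and we remove it with a $D$-exact term. What is left is a $D_0$-closed element of type $\epsilon^4$, which is a multiple of $\Omega_A^2$. This proves \eqref{eq:Decomposition}.

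\end{document}
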